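# A short proof of modified scattering for the cubic NLS on the line with a potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the theorem of Chen and Pusateri on sharp decay and modified scattering for small solutions of the one-dimensional cubic Schrödinger equation with a potential $V$. We conjugate the Galilean vector field by the zero-energy Jost solutions. The resulting differential operator acts on the generalized eigenfunctions as a derivative in frequency, up to an operator bounded on $L^2$ uniformly in time. The rest uses Plancherel's theorem, Gronwall's inequality and integration by parts. Generic and non-generic potentials are treated together, under the weaker hypothesis $\langle x\rangle^2V\in L^1$.

## 1. Introduction

### 1.1. The theorem

Consider
$$
i\partial_tu+Hu+\lambda|u|^2u=0,\qquad u(0)=u_0,\qquad H=-\partial_x^2+V,\quad \lambda=\pm1. \tag{1}
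$$
Throughout, **$V$ is real, $\langle x\rangle^2V\in L^1(\mathbb R)$, and $H$ has no eigenvalues.** Thus $H\ge0$, with form domain $H^1$. Implicit constants depend only on $V$. Let $\Sigma$ be the space with norm $\|v\|_\Sigma=\|v\|_{H^1}+\|xv\|_2$. Note that $\Sigma\subset L^1\cap L^\infty$.

From scattering theory we quote only the two classical facts needed to state the theorem (see [DT] and [Ya, Chapter 5]).

**Jost solutions.** For real $k$, the equation $H\psi=k^2\psi$ has unique solutions $\psi_\pm(x,k)$ such that $\psi_\pm-e^{\pm ikx}$ and its $x$-derivative tend to $0$ as $x\to\pm\infty$. They are continuous in $k$. For $k>0$, the transmission coefficient $T(k)\neq0$ and the reflection coefficients $R_\pm(k)$ satisfy
$$
T\psi_\pm=\overline{\psi_\mp}+R_\mp\psi_\mp,\qquad |T|^2+|R_\pm|^2=1,\qquad T\overline{R_-}+\overline TR_+=0. \tag{2}
$$

**Distorted Fourier transform.** Put $K(x,\pm k)=T(k)\psi_\pm(x,k)$ for $k>0$. The map
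$$
v\mapsto\tilde v(k)=\frac1{\sqrt{2\pi}}\int\overline{K(x,k)}\,v(x)\,dx
$$
extends to a unitary operator on $L^2(\mathbb R)$ that turns $H$ into multiplication by $k^2$.

Let $\phi_\pm=\psi_\pm(\cdot,0)$. These functions are real. The potential is *generic* if they are linearly independent, equivalently if $\int V\phi_\pm\ne0$. Otherwise $\phi_+$ is bounded. Set
$$
\Sigma_0=\begin{cases}\Sigma&\text{if $V$ is generic,}\\ \{v\in\Sigma:\int\phi_+v\,dx=0\}&\text{otherwise.}\end{cases}
$$
We will see that $\Sigma_0$ consists exactly of those $v\in\Sigma$ for which $\tilde v$ vanishes at $k=0$.

**Theorem.** *There are $\varepsilon_0,C>0$ with the following property. Let $\|u_0\|_\Sigma=\eta\le\varepsilon_0$, and let $u$ be the maximal $H^1$ solution of (1). If $V$ is not generic, assume that $\int\phi_+u(t)\,dx=0$ throughout the lifespan of $u$.*

*Then $u$ is global, belongs to $C(\mathbb R;\Sigma)$, and is unique in $C(\mathbb R;H^1)$. Put $g(t,k)=e^{-itk^2}\tilde u(t,k)$ and $\delta=C\eta^2$. For all $t\in\mathbb R$,*
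$$
\|u(t)\|_\infty\lesssim\eta\langle t\rangle^{-1/2},\qquad \|g(t)\|_\infty+\langle t\rangle^{-\delta}\|g(t)\|_{H^1}\lesssim\eta. \tag{3}
$$
*There is $W\in L^\infty$ such that, for $t\ge1$,*
$$
\Big\|g(t)\exp\Big(-\frac{i\lambda}2\int_0^t|g(s)|^2\frac{ds}{1+s}\Big)-W\Big\|_\infty\lesssim\eta^3t^{-1/4+3\delta}. \tag{4}
$$
*There is also $W_*$ with $|W_*|=|W|$ such that, for $t\geq 1$ and $\xi=-x/2t$,*
$$
u(t,x)=\frac{e^{i\pi/4-ix^2/4t}}{\sqrt{2t}}\,e^{\frac{i\lambda}2|W_*(\xi)|^2\log t}\,W_*(\xi)+O(\eta t^{-3/4+3\delta}). \tag{5}
$$

This contains Theorem 1.1 of Chen and Pusateri [CP1]. There $g$ is called $\tilde f$, and the phase in (4) is displayed for $\lambda=-1$. Their growth exponent $\alpha$ and convergence exponent $\beta$ can be any numbers with $0<\beta<\alpha<1/4$, once $\varepsilon_0$ is small enough.

The orthogonality assumption is the first of their two conditions in the non-generic case. It holds, for instance, if $V$ is even and $u_0$ and $\phi_+$ have opposite parity.

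### 1.2. Previous results

For $V=0$, small-data modified scattering was proved by Hayashi and Naumkin [HN]; other proofs are in [LS, KP, IT]. Potentials were first included by I. Naumkin [Na1, Na2], Delort [De], and Germain, Pusateri and Rousset [GPR]. Masaki, Murphy and Segata [MMS] treated the repulsive delta potential.

Chen and Pusateri [CP1] assume no regularity of $V$. They require $\langle x\rangle^\gamma V\in L^1$, with $\gamma>5/2$ in the generic case and $\gamma>7/2$ otherwise. Their proof decomposes a quadrilinear spectral distribution, and uses pseudodifferential bounds, local smoothing estimates and a multilinear stationary phase analysis.

The weakest hypothesis on this scale, and the simplest proof known to us, are due to Stewart [St], who needs $\gamma>2$ in both cases. He expresses the flat Galilean field $x-2it\partial_x$ and its distorted counterpart in terms of each other. Each direction has three error operators, some of which grow with $t$. He controls these by $L^p$ operator bounds, local decay and Strichartz estimates, and quotes Wiener algebra theorems for $T$ and $R_\pm$. The asymptotics are then obtained by testing against wave packets. Krieger, Schlag and Widmayer [KSW] adapted this strategy to a repulsive inverse-square potential.

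Without the orthogonality assumption the non-generic problem is different, and we do not treat it. See [Na2, CP2] for global results under symmetry conditions, and [Po] for almost global results without them.

### 1.3. What is new

We use the vector field
$$
L=x-2it(\partial_x-q),\qquad q=\phi_\pm'/\phi_\pm\quad\text{on }\pm x>0. \tag{6}
$$
The two identities (13) below compare $L$ with $\partial_k$. The errors are bounded on $L^2$ uniformly in $t$, apart from one point value at $x=0$. The identities need only bounds for a $2\times2$ ODE with integrable coefficients and no singularity at $k=0$. The same ODE gives the regularity of $T$ and $R_\pm$, so that need not be quoted.

As a result, the proof uses no multilinear spectral analysis, Strichartz or smoothing estimates, $L^p$ operator theory, or wave packets. It has no decomposition into frequency ranges or into inner and outer regions. It also reaches the endpoint $\gamma=2$ with the rate $t^{-1/4+3\delta}$, whereas the error bound in [St] contains a term $t^{1-\gamma/2}$.

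Several ingredients are borrowed:

- The reduction to a first-order system, with a different Riccati function on each half-line, comes from inverse scattering [FHMP, HMP].
- Comparing the distorted field with a differential operator is the strategy of [St]; see also [CGV].
- Vanishing at $k=0$ is used to gain local decay, as in [CP1].
- Applying the linear asymptotics to both $u$ and $|u|^2u$ is the factorization idea of [HN, Na1, MMS].

## 2. A first-order system for the eigenfunctions

**Lemma 1.** *The functions $\phi_\pm$ are positive. The function $q$ in (6) satisfies $q'+q^2=V$ for $x\ne0$, and*
$$
\langle x\rangle q\in L^1,\qquad \langle x\rangle^2q\in L^\infty,\qquad \langle x\rangle^{3/2}q\in L^2. \tag{7}
$$
*The number $c=q(0-)-q(0+)$ is nonzero exactly when $V$ is generic.*

*Proof.* Let $Q\ge0$ be the quadratic form of $H$. Suppose that $\phi_+(x_0)=0$. Put $\varphi_\ell=\chi(x/\ell)\mathbf 1_{x>x_0}\phi_+$, where $\chi\in C_c^\infty$ is real and equals $1$ near $0$. Fix a real test function $h$ with $h(x_0)=1$. For large $\ell$, integration by parts gives
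$$
Q(\varphi_\ell,\varphi_\ell)=\ell^{-2}\int_{x_0}^\infty\chi'(x/\ell)^2\phi_+^2\,dx=O(\ell^{-1}),\qquad Q(\varphi_\ell,h)=-\phi_+'(x_0)\ne0.
$$
This contradicts the Cauchy–Schwarz inequality for $Q$. Hence $\phi_+>0$, and likewise $\phi_->0$.

On $\pm x\ge0$ we therefore have $\phi_\pm\simeq1$ and $\phi_\pm'=-\int_x^{\pm\infty}V\phi_\pm$. So $|q(x)|\lesssim\int_{|y|\ge|x|}|V(y)|\,dy$. This gives the first two bounds in (7), and their product gives the third. The Riccati equation is $\phi_\pm''=V\phi_\pm$. Finally, $c\,\phi_+(0)\phi_-(0)$ is the Wronskian of $\phi_+$ and $\phi_-$. ∎

For $k\neq0$ define the companion kernel $K^\flat=(\partial_x-q)K/(ik)$. Since $H=-(\partial_x+q)(\partial_x-q)$ away from the origin,
$$
(\partial_x-q)K=ikK^\flat,\qquad(\partial_x+q)K^\flat=ikK\qquad(x\ne0). \tag{8}
$$
The function $K$ is $C^1$ in $x$, so $K^\flat$ has the jump
$$
j(k):=K^\flat(0+,k)-K^\flat(0-,k)=\frac{c\,K(0,k)}{ik}.
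$$
Define amplitudes $z(x,k)=\binom ab$ by
$$
K=ae^{ikx}+be^{-ikx},\qquad K^\flat=ae^{ikx}-be^{-ikx}. \tag{9}
$$

**Lemma 2.** *For $x,k\ne0$,*
$$
|z|+|\partial_kz|\lesssim1,\qquad|\partial_xz|+|\partial_x\partial_kz|\lesssim\langle x\rangle|q(x)|,\qquad|j(k)|\lesssim\langle k\rangle^{-1}, \tag{10}
$$
$$
|a(x,k)-1|+|b(x,-k)|\lesssim\langle x\rangle^{-1}\quad\text{if }xk<0. \tag{11}
$$
*The coefficients $T$ and $R_\pm$ are Lipschitz on $(0,\infty)$, and $T(0+)=0$ exactly when $V$ is generic.*

*Proof.* In terms of $z$, the system (8) and the jump read
$$
\partial_xz=Mz,\qquad M=q(x)\begin{pmatrix}0&e^{-2ikx}\\e^{2ikx}&0\end{pmatrix},\qquad z(0+)-z(0-)=\frac j2\binom1{-1}.
$$
Let $\Phi(x,y)$ be the propagator of $\partial_xz=Mz$ from $y$ to $x$, with no jump imposed. It is defined for all $k\in\mathbb R$ and $x,y\in[-\infty,\infty]$. Both $|M|\le|q|$ and $|\partial_kM|\le2|xq|$ are integrable. By Gronwall's inequality, $\Phi$ is uniformly bounded, and hence so is
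$$
\partial_k\Phi(x,y)=\int_y^x\Phi(x,s)\,\partial_kM(s)\,\Phi(s,y)\,ds.
$$

Let $k>0$. By (2), and since $q\to0$ at infinity, $z(+\infty)=\binom T0$ and $z(-\infty)=\binom1{R_-}$. Thus
$$
z(x)=T\,\Phi(x,\infty)\binom10-\frac j2\,\mathbf 1_{x<0}\,\Phi(x,0)\binom1{-1},\qquad j=\frac{c\,Tp}{ik}, \tag{12}
$$
where $p(k)=\psi_+(0,k)=(1,1)\,\Phi(0,\infty)\binom10$. The first component of (12) at $x=-\infty$ gives
$$
\frac1T=A+\frac{cB}k,\qquad A=(1,0)\,\Phi(-\infty,\infty)\binom10,\qquad B=\frac{ip}2\,(1,0)\,\Phi(-\infty,0)\binom1{-1}.
$$
The functions $p,A,B$ and their derivatives are bounded. At $k=0$ the vector $\binom1{-1}$ is an eigenvector of $M$ with eigenvalue $-q$. Hence $B(0)=\frac i2\phi_+(0)\exp\big(\int_{-\infty}^0q\big)\ne0$.

Recall that $|T|\le1$. If $c=0$, then $j=0$, the derivative $T'=-T^2A'$ is bounded, and $T(0+)=1/A(0)\ne0$.

If $c\ne0$, put $d=kA+cB=k/T$. Then $|d|\ge k$ and $d(0)\ne0$, so $|d|\gtrsim\langle k\rangle$. Also $|d'|\lesssim\langle k\rangle$. Thus $T=k/d$ and $j=cp/(id)$ have bounded derivatives, $|j|\lesssim\langle k\rangle^{-1}$, and $T(0+)=0$.

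In both cases (12) shows that $z$ and $\partial_kz$ are bounded. The equation $\partial_xz=Mz$ and its $k$-derivative give the rest of (10). Letting $x\to-\infty$ shows that $R_-$ is Lipschitz.

The case $k<0$ follows by applying this to the potential $V(-x)$. Now $z(-\infty)=\binom{T(|k|)}0$ and $z(+\infty)=\binom1{R_+(|k|)}$.

Finally, if $xk<0$, both $a(y,k)-1$ and $b(y,-k)$ vanish at $y=\operatorname{sgn}(x)\infty$. Since $|\partial_xz|\lesssim|q|\lesssim\langle x\rangle^{-2}$, integration gives (11). ∎

## 3. Two linear estimates

Define the unitary operator $P_tv=e^{-itk^2}\tilde v$. Put
$$
E=e^{itk^2}K,\qquad E^\flat=e^{itk^2}K^\flat,\qquad r_\pm=(\partial_ka)e^{ikx}\pm(\partial_kb)e^{-ikx}.
$$
By (9), $\partial_kK^\flat=ixK+r_-$ and $\partial_kK=ixK^\flat+r_+$. Let $L^*=x-2it(\partial_x+q)$ be the formal adjoint of $L$. By (8), $LE=xE+2tkE^\flat$ and $L^*E^\flat=xE^\flat+2tkE$. This gives the key identities
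$$
\boxed{\ \partial_kE^\flat=iLE+e^{itk^2}r_-,\qquad\partial_kE=iL^*E^\flat+e^{itk^2}r_+\ }\qquad(x,k\ne0). \tag{13}
$$

*The kernels $K^\flat$ and $r_\pm$ define bounded operators on $L^2$.* Indeed, they are sums of terms $\pm m(x,k)e^{\pm ikx}$. By (7) and (10), each $m$ is bounded and satisfies $\int\sup_k|\partial_xm|\,dx<\infty$. For $x>0$ write
$$
m(x,k)=m(0+,k)+\int_0^\infty\mathbf 1_{x>y}\,\partial_ym(y,k)\,dy,
$$
and similarly for $x<0$. For each $y$ the integrand is a function of $x$ times a function of $k$. The claim follows from Plancherel's theorem and Minkowski's inequality.

**Lemma 3 (vector field).** *Let $t\in\mathbb R$, $v\in\Sigma_0$ and $g=P_tv$. Then $g\in H^1(\mathbb R)$, $g(0)=0$, and*
$$
\|v\|_2+\|Lv\|_2\ \lesssim\ \|g\|_{H^1}\ \lesssim\ \|v\|_2+\|Lv\|_2+|t|\,|v(0)|. \tag{14}
$$

*Proof.* First take any $v\in C_c^\infty(\mathbb R)$. Differentiate $\sqrt{2\pi}\,g=\int\overline Ev\,dx$ at $k\ne0$, use the second identity in (13), and integrate by parts on each half-line. The result is
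$$
\sqrt{2\pi}\,e^{itk^2}g'(k)=-i\int\overline{K^\flat}\,Lv\,dx+\int\overline{r_+}\,v\,dx-2t\,\overline{j(k)}\,v(0).
$$
Since $j\in L^2$, the second inequality in (14) holds for the $H^1(\mathbb R\setminus\{0\})$ norm of $g$. By density it holds for every $v\in\Sigma$. Dominated convergence gives
$$
\sqrt{2\pi}\,g(0\pm)=\overline{T(0+)}\int\phi_\pm v\,dx. \tag{15}
$$
By Lemma 2, these values vanish exactly when $v\in\Sigma_0$. In that case $g\in H^1(\mathbb R)$ and $g(0)=0$.

Next take any $g\in C_c^\infty(\mathbb R\setminus\{0\})$, and let $v=P_t^{-1}g=(2\pi)^{-1/2}\int Eg\,dk$. The first identity in (13) and an integration by parts in $k$ give
$$
\sqrt{2\pi}\,Lv=i\int e^{itk^2}\big(K^\flat g'+r_-\,g\big)\,dk.
$$
Thus $\|Lv\|_2\lesssim\|g\|_{H^1}$. Such functions are dense in $\{g\in H^1:g(0)=0\}$, and $L$ is continuous from $L^2$ to distributions. The first inequality follows. ∎

For $t>0$ define the unitary rescaling
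$$
S_tv(\xi)=e^{-i\pi/4}\sqrt{2t}\,e^{it\xi^2}v(-2t\xi).
$$

**Lemma 4 (linear asymptotics).** *For $t\ge1$ and $v\in\Sigma_0$,*
$$
\|S_tv-P_tv\|_\infty\lesssim t^{-1/4}\|P_tv\|_{H^1}.
$$

*Proof.* An $L^\infty$ bound persists under $L^2$ limits. So, by the same density argument, it suffices to treat $v=P_t^{-1}g$ with $g\in C_c^\infty(\mathbb R\setminus\{0\})$. Fix $\xi\ne0$ and let $x=-2t\xi$. By (9),
$$
S_tv(\xi)=e^{-i\pi/4}\sqrt{t/\pi}\int e^{it(k-\xi)^2}h(k)\,dk,\qquad h(k)=a(x,k)g(k)+b(x,-k)g(-k).
$$
By (10), $\|h'\|_2\lesssim\|g\|_{H^1}$.

The Fresnel integral $F(s)=\int_s^\infty e^{it\sigma^2}d\sigma$ satisfies $2F(0)=e^{i\pi/4}\sqrt{\pi/t}$ and $|F(s)|\lesssim t^{-1/2}\langle\sqrt t\,s\rangle^{-1}$ for $s\geq0$. Hence $\|F\|_{L^2(0,\infty)}\lesssim t^{-3/4}$. Integrating by parts on each side of $\xi$ gives
$$
\int e^{it(k-\xi)^2}h(k)\,dk=2F(0)h(\xi)+\int_0^\infty F(s)\big(h'(\xi+s)-h'(\xi-s)\big)\,ds.
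$$
Therefore $|S_tv(\xi)-h(\xi)|\lesssim t^{-1/4}\|g\|_{H^1}$.

Finally, $x\xi<0$ and $|g(\pm\xi)|\le|\xi|^{1/2}\|g'\|_2$. So (11) gives
$$
|h(\xi)-g(\xi)|\lesssim\langle2t\xi\rangle^{-1}|\xi|^{1/2}\|g'\|_2\lesssim t^{-1/2}\|g'\|_2.\qquad∎
$$

## 4. The cubic term

**Lemma 5.** *Let $t\ge1$, and suppose that $v$ and $N=|v|^2v$ belong to $\Sigma_0$. Put $g=P_tv$, $n=P_tN$, $Y=\|g\|_{H^1}$ and $Z=\|g\|_\infty\le Y$. Then*
$$
\|v\|_\infty\lesssim t^{-1/2}\big(Z+t^{-1/4}Y\big), \tag{16}
$$
$$
\|n\|_{H^1}\lesssim t^{-1}\big(Z^2+t^{-1/4}Y^2\big)Y, \tag{17}
$$
$$
\Big\|n-\frac1{2t}|g|^2g\Big\|_\infty\lesssim t^{-5/4}Y^3. \tag{18}
$$

*Proof.* Lemma 4 gives
$$
|v(x)|\lesssim t^{-1/2}|g(-x/2t)|+t^{-3/4}Y.
$$
This proves (16). Since $|g(k)|\le|k|^{1/2}Y$, it also gives the local decay $|v(x)|\lesssim t^{-3/4}\langle x\rangle^{1/2}Y$. By (7),
$$
t\|qN\|_2+t|N(0)|\lesssim t^{-5/4}Y^3.
$$
Since $q$ is real, the product rule reads
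$$
LN=2|v|^2Lv-v^2\,\overline{Lv}-4it\,qN.
$$
Apply Lemma 3 first to $N$ and then to $v$:
$$
\|n\|_{H^1}\lesssim\|v\|_\infty^2\big(\|v\|_2+\|Lv\|_2\big)+t^{-5/4}Y^3\lesssim\|v\|_\infty^2\,Y+t^{-5/4}Y^3.
$$
Together with (16), this proves (17).

For (18), use the exact identity $S_tN=\frac1{2t}|S_tv|^2S_tv$. By Lemma 4 applied to $N$, and (17), its left side is $n+O(t^{-5/4}Y^3)$. By Lemma 4 applied to $v$, its right side is $\frac1{2t}|g|^2g+O(t^{-5/4}Y^3)$. ∎

## 5. Proof of the theorem

**Local theory.** The group $e^{itH}$ is strongly continuous and uniformly bounded on the form domain $H^1$. Let $w=e^{itH}v$ with $v\in D(H)$, and let $\omega=\min(|x|,\ell)$. Then
$$
\Big|\frac d{dt}\|\omega w\|_2^2\Big|=4\Big|\operatorname{Im}\int\omega\omega'\,\overline w\,\partial_xw\,dx\Big|\le4\|\omega w\|_2\|\partial_xw\|_2.
$$
By density, and then letting $\ell\to\infty$, we get $\|xe^{itH}v\|_2\le\|xv\|_2+C|t|\|v\|_{H^1}$. So the group is locally bounded and weakly continuous on $\Sigma$, hence strongly continuous there.

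The map $v\mapsto|v|^2v$ is locally Lipschitz on $H^1$ and on $\Sigma$, with $\||v|^2v\|_\Sigma\le3\|v\|_\infty^2\|v\|_\Sigma$. Picard iteration and Gronwall's inequality therefore give a unique maximal $H^1$ solution. It is continuous in $\Sigma$ and continues as long as $\|u\|_\infty$ stays bounded. For small $\eta$ it satisfies $\|u(t)\|_\Sigma\lesssim\eta$ on $[-1,1]$. By Lemma 3, (3) holds on this interval.

**The profile equation.** Let $g(t)=P_tu(t)$ and $n(t)=P_t(|u|^2u)(t)$. Duhamel's formula reads
$$
g(t)=g(0)+i\lambda\int_0^tn(s)\,ds. \tag{19}
$$
Both $u$ and $|u|^2u$ are continuous in time with values in $L^1$, and $K$ is bounded. Hence $n$ is continuous in time with values in $L^\infty$, and (19) holds pointwise in $k$, including at $k=0\pm$.

By hypothesis $u(t)\in\Sigma_0$, so $g(t,0\pm)=0$ for all $t$. Then (19) gives $n(t,0\pm)=0$, which by (15) means that $|u|^2u\in\Sigma_0$. Thus Lemma 5 applies for $t\geq1$. By Lemma 3, $n$ is locally bounded in $H^1$. So (19) holds in $H^1$, and $g$ is continuous with values in $H^1$.

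**The bootstrap.** For $t\ge1$ in the lifespan of $u$, put
$$
Y(t)=\|g(t)\|_{H^1},\qquad Z(t)=\|g(t)\|_\infty,\qquad X(t)=\sup_{1\le s\le t}\big(Z(s)+s^{-1/16}Y(s)\big).
$$
Then $X$ is continuous and nondecreasing, and $X(1)\lesssim\eta$. By (17) and (19),
$$
Y(t)\le Y(1)+C_1\int_1^tX(s)^2\,Y(s)\,\frac{ds}s.
$$
Gronwall's inequality gives
$$
Y(t)\le Y(1)\,t^{C_1X(t)^2}. \tag{20}
$$

Let $\Theta(t,k)=\frac\lambda2\int_0^t|g(s,k)|^2\frac{ds}{1+s}$, which is real. By (18) and (19), uniformly in $k$,
$$
\big|\partial_t(e^{-i\Theta}g)\big|=\Big|n-\frac{|g|^2g}{2(1+t)}\Big|\lesssim t^{-5/4}Y(t)^3\le t^{-17/16}X(t)^3. \tag{21}
$$
Thus $Z(t)\lesssim\eta+X(t)^3$. Combining this with (20),
$$
X(t)\le C_2\big(\eta+X(t)^3\big)\qquad\text{whenever }C_1X(t)^2\le\tfrac1{16}.
$$
For small $\varepsilon_0$, continuity yields $X(t)\le2C_2\eta$ throughout the lifespan. Then (20) gives $Y(t)\lesssim\eta t^\delta$ with $\delta=4C_1C_2^2\eta^2\le\frac1{16}$, and (16) gives $\|u(t)\|_\infty\lesssim\eta t^{-1/2}$. So $u$ exists for all $t\ge0$ and satisfies (3) there.

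**Asymptotics.** By (21), $|\partial_t(e^{-i\Theta}g)|\lesssim\eta^3t^{-5/4+3\delta}$, which is integrable. Hence $e^{-i\Theta}g$ converges in $L^\infty$ to a limit $W$, and (4) holds.

It follows that $\big||g|^2-|W|^2\big|\lesssim\eta^4t^{-1/4+3\delta}$. Therefore
$$
\Theta(t)=\tfrac\lambda2|W|^2\log t+\theta+O(\eta^2t^{-1/4+3\delta})
$$
for some real $\theta\in L^\infty$. Set $W_*=e^{i\theta}W$. Then (5) follows from (4) and Lemma 4.

**Negative times.** The function $u^*(t)=\overline{u(-t)}$ solves the same equation and satisfies the same hypotheses, because $V$ and $\phi_+$ are real. This gives existence and decay for $t\le0$.

Let $g^*(t)=P_tu^*(t)$. By (2), for $k>0$,
$$
\overline{K(x,\pm k)}=\overline{R_\mp(k)}\,K(x,\pm k)+\overline{T(k)}\,K(x,\mp k).
$$
Consequently
$$
\overline{g(-t,\pm k)}=R_\mp(k)\,g^*(t,\pm k)+T(k)\,g^*(t,\mp k).
$$
The coefficients are bounded and Lipschitz by Lemma 2, and both profiles vanish at $k=0$. So the $L^\infty$ and $H^1$ bounds for $g^*(t)$ pass to $g(-t)$. This proves (3) for all $t\in\mathbb R$ and completes the proof. ∎
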